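\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The three-loop dilatation operator of the general scalar theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the dilatation operator of the massless scalar theory with an arbitrary quartic interaction through third order in the coupling. It is an explicit differential operator on normal symbols. It covers local operators of any length, twist and Lorentz representation, including the mixing between different lengths. The formula holds for a running coupling in $d=4$ and in $d=4-\ep$. At a Wilson--Fisher fixed point it gives the mixing matrix of all operators through order $\ep^3$.

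As an application we find the $\ep^3$ dimensions of an infinite family of mixed-symmetry operators of the Ising model.
\end{abstract}

\tableofcontents

\section{Introduction}

The mixing of composite operators can be viewed as the dynamics of a many-body system, with the dilatation operator as its Hamiltonian. Sochichiu \cite{Soch} organized this Hamiltonian, for a general renormalizable theory, by the number of interaction vertices, and evaluated it at one loop for arbitrary derivative letters. Higher loops with more than one vertex were left open because of overlapping divergences.

The one-loop operator is now well understood. For scalars it was obtained from diagrams in \cite{KWP} and from conformal methods in \cite{HRvR,Liendo}. For general theories it follows from tree amplitudes \cite{Zwiebel,CHW}.

At higher loops the results concern special classes of operators. The scalar theory was solved at two loops in the sector of symmetric traceless tensors \cite{Kehrein,DKM}, and at four loops for twist two \cite{DGM}. The general quartic theory was renormalized at up to five loops for operators of dimension at most six and Lorentz rank at most two \cite{HHKR,HKR}. Lorentz scalars of higher dimension were treated case by case in \cite{Cao}. To our knowledge, no explicit formula for all operators has been published beyond one loop.

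Here we give such a formula for the general scalar theory through three loops, equation \eqref{main}. Its coefficients are gamma functions, harmonic sums and one convergent sum over $6j$ symbols. No loop integration is left.

We use radial quantization. Hamiltonian perturbation theory on the cylinder is a known route to anomalous dimensions \cite{KKP,HRvR,RvR}, and many-body Hamiltonians for multi-twist operators appear in \cite{Fardelli}. We also borrow the idea of an effective Hamiltonian \cite{Bloch} and the Gegenbauer technique \cite{CKT}. Our contribution is a form of the effective Hamiltonian that is finite to all orders, together with its evaluation for arbitrary external letters.

Section 2 fixes the notation and states the facts taken from renormalization theory. Section 3 expresses the dilatation operator through connected graphs at any order. Section 4 evaluates the graphs with up to three vertices. Section 5 contains checks and the application, and Section 6 a discussion. Two appendices collect the integrals.

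\section{The Setup}

Consider $N$ real massless scalars with potential $\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$ in $d=4-\ep$ dimensions, and put $\delta=d/2-1$. A point $\vec x=\e^\tau n$ of flat space corresponds to the point $x=(\tau,n)$ of the cylinder. We write $\int_x=\int\dd\tau\,\dd n$, where the sphere has unit measure. The field $\Phi_a$ on the cylinder is normalized so that its propagator and interaction are
\begin{equation}
 \frac{\delta_{ab}}{\sigma(x,x')^{\delta}},\qquad
 \sigma=2\cosh(\tau-\tau')-2n\cdot n',\qquad
 V=\frac1{12}g_{abcd}\Phi_a\Phi_b\Phi_c\Phi_d .
\end{equation}
Here $g=\lambda/16\pi^2$ up to a factor $1+O(\ep)$, which does not affect the RG functions of minimal subtraction (MS). Subscripts on $V$ denote derivatives with respect to $\Phi$. The beta function and the anomalous dimension of the field are \cite{JO,Steudtner}
\begin{gather}
 \beta_{abcd}=-\ep g_{abcd}+(g_{abij}g_{ijcd}+2\text{ perms})+\dots,\qquad
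 \gamma=\frac{t}{12}-\frac{w}{16}+\dots,\\
 t_{ab}=g_{aijk}g_{bijk},\qquad w_{ab}=g_{aijk}g_{jklm}g_{lmib}.
\end{gather}
We count both $g$ and $\ep$ as first order. The symbol $O(4)$ stands for a power series in $g$, regular at $\ep=0$, of total order at least four.

\subsection{Letters}

As in \cite{Soch}, composite operators are polynomials in letters, and a check denotes differentiation with respect to a letter. The letters $\phi_a^{\ell m}$ are the rescaled components of the traceless $\ell$-th derivative of $\phi_a$ at the origin. With real orthonormal harmonics $Y_{\ell m}$,
\begin{equation}\label{field}
 \Phi_a=\sum_{\ell,m}\sqrt{\frac{\delta}{\delta+\ell}}\;Y_{\ell m}(n)
 \left(\phi_a^{\ell m}\e^{(\delta+\ell)\tau}+\check\phi_a^{\ell m}\e^{-(\delta+\ell)\tau}\right).
\end{equation}
The classical dimension is $D_0=\sum(\delta+\ell)\phi_a^{\ell m}\check\phi_a^{\ell m}$. We call its value at $\ep=0$ the \emph{level}.

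For an expression $P$ built from \eqref{field}, the operator $\av{P}$ is defined in three steps: average over the sphere at $\tau=0$, keep the monomials that preserve the level, and move all checks to the right. Only finitely many of these monomials act on a given operator.

We will often use a selection rule: \emph{a rotation invariant quartic monomial that preserves the level has two letters and two checks.} Indeed, a letter with $\ell$ derivatives has level $\ell+1$. It couples to three others only if they carry at least $\ell$ derivatives together, and then their level is at least $\ell+3$.

\subsection{Scaling factors}

Convolution with $\sigma^{-\Delta}$ multiplies $\e^{\omega\tau}Y_{\ell m}$ by
\begin{equation}\label{K}
 K_\Delta(\omega,\ell)=\frac{\Gamma(\frac d2)\Gamma(\frac d2-\Delta)}{2\Gamma(\Delta)}
 \prod_\pm\frac{\Gamma\big(\frac{\ell+\Delta\pm\omega}2\big)}{\Gamma\big(\frac{\ell+d-\Delta\pm\omega}2\big)} .
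\end{equation}
This is the flat one-loop integral with a traceless numerator \cite{CKT}, continued analytically in $\omega$. A single line and a minimally subtracted double line give
\begin{equation}\label{GB}
 G=K_\delta=\frac{2\delta}{(\ell+\delta)^2-\omega^2},\qquad B=K_{2\delta}-\frac1\ep .
\end{equation}
These factors act on a product of fields after it has been decomposed into components of definite frequency $\omega$ and angular momentum $\ell$. The frequency may sit on a pole, so for $F=G,B$ we define
\begin{equation}
 F(\omega+s,\ell)=\frac{F^-}{s}+F^0+sF^++O(s^2).
\end{equation}
We also write $S(x)=\psi(x+1)-\psi(1)$ for the harmonic sum.

\subsection{Renormalization}

We rely on two standard facts \cite{JO,Osborn}.

First, the dimensionally regularized theory on a curved space, with position dependent coupling and mass, is made finite by local counterterms. For a constant coupling these reduce to the MS counterterms. Tadpoles vanish on the cylinder, as they do in flat space.

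Second, a Weyl rescaling is equivalent to a change of the renormalized couplings by the finite functions of the local RG equation. The massless flat theory therefore becomes the theory on the cylinder with a running coupling,
\begin{equation}\label{run}
 \dot g\equiv\frac{\dd g}{\dd\tau}=-\beta(g),
\end{equation}
and with a mass term $m^2(g(\tau))$, where $m^2(g)$ is a power series regular at $\ep=0$. A flavour connection can also be induced. It plays no role here, since no antisymmetric two-index tensor exists below order $g^4$.

\section{The General Case}

\subsection{Effective Hamiltonian}

Let the coupling first depend on time arbitrarily. In perturbation theory it is enough to take
\begin{equation}
 g(\tau)=\sum_i\theta_i\,g_i\,\e^{s_i\tau},\qquad \theta_i^2=0,
\end{equation}
and to treat the mass in the same way. For a set of labels $I$ put $\theta_I=\prod_{i\in I}\theta_i$ and $s_I=\sum_{i\in I}s_i$. In terms of the bare field, and with the vacuum energy removed, the Hamiltonian is
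\begin{equation}
 H(\tau)=D_0+\sum_{I\ne\emptyset}\theta_I\,\e^{s_I\tau}U_I .
\end{equation}
The $U_I$ include the counterterms and are polynomial in the $s_i$. Sums over intermediate states are Feynman integrals and are regularized dimensionally.

Fix a level, with space of states $\mathcal F$. We look for a map $W(\tau)$ from $\mathcal F$ to the full space and an operator $h(\tau)$ on $\mathcal F$ such that
\begin{equation}\label{normal}
 \dot W+HW=Wh .
\end{equation}
Both are expanded like $H$. The leading term of $W$ is the inclusion, and that of $h$ is $D_0$. Between an initial state with $D_0=E$ and a final state with $D_0=E'$, the coefficient of $\theta_I$ in \eqref{normal} reads
\begin{equation}\label{homol}
 (s_I+E'-E)\,W_I-h_I=R_I ,
\end{equation}
where $R_I$ is known from lower orders.

If the final state lies outside $\mathcal F$, then $h_I$ is absent and the factor on the left does not vanish for small $s$ and $\ep$. If it lies in $\mathcal F$, we choose $h_I$ to depend only on the differences $s_i-s_j$ and to equal $-R_I$ on the hyperplane
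\begin{equation}\label{shell}
 s_I=E-E' .
\end{equation}
Then $R_I+h_I$ is divisible by $s_I+E'-E$. By induction, $W_I$ and $h_I$ are holomorphic near $s=0$, with at most poles in $\ep$.

\subsection{Finiteness}

Let $\Psi$ be the solution of $\dot\Psi=-H\Psi$ that equals $\e^{-E\tau}|E\rangle$ at $\theta=0$ and contains only the exponentials $\e^{(s_I-E)\tau}$. Its coefficient $\Psi_I$ has a pole $-A_I/(s_I+E'-E)$ on \eqref{shell}.

By Wick's theorem, $(-1)^{|I|+1}A_I$ is the sum of the renormalized graphs with vertices $i\in I$. Each vertex is weighted by $\e^{s_i\tau_i}$, one time is held fixed, and the external legs are \eqref{field}. The rescaling between the bare and renormalized fields does not change the residue. Disconnected graphs drop out for generic $s$, because the integral of an exponential over the whole line vanishes by analytic continuation. Renormalizability implies that $A_I$ is finite at $\ep=0$ for generic $s$.

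By \eqref{normal} we also have $\Psi=W\xi$ with $\dot\xi=-h\xi$. Since $W$ has no pole on \eqref{shell}, the same residue is obtained from $\xi$:
\begin{equation}\label{recursion}
 A_I=h_I+\sum_{\emptyset\neq J\subsetneq I}h_J\,\xi_{I\setminus J},\qquad
 \xi_I=-\frac{1}{s_I+E'-E}\sum_{\emptyset\ne J\subseteq I}h_J\,\xi_{I\setminus J},
\end{equation}
with $\xi_\emptyset=1$. Induction shows that $h_I$ has no pole in $\ep$ for generic $s$. It is holomorphic in $s$, so it has no such pole for any small $s$.

The Green functions of renormalized fields in the state $\Psi$ are also finite for generic $s$. The matrix $\xi$ is finite and invertible, so the same holds for the states $W|E\rangle$. By holomorphy it holds at $s=0$ as well.

Replacing each $s_i$ by a time derivative of the corresponding coupling turns $W$ and $h$ into local functions of $g(\tau)$. Now insert the flat space couplings \eqref{run}. At fixed $\ep$ the solutions $W\xi$ approach free states of the chosen level as $\tau\to-\infty$. They are thus the states created by local operators at the origin.

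We label an operator at the scale $\mu=\e^{-\tau}$ by the vector $\xi(\tau)$. We have just shown that this is a renormalized basis, and its RG flow is generated by
\begin{equation}
 \D=h\big|_{\dot g=-\beta}.
\end{equation}
This basis differs from the MS basis by a finite matrix. At a fixed point the eigenvalues of $\D$ are the scaling dimensions. There $\D$ is also Hermitian in the Fock metric, because time reflection gives $A_I(s)^\dagger=A_I(-s)$, and \eqref{recursion} passes this property on to $h_I$.

\subsection{The first three orders}

Each time derivative raises the order by one. Through third order we therefore need only $h_1$, $h_{12}$ up to terms linear in $s$, and $h_{123}$ at $s=\ep=0$.

We have $h_1=A_1$, which preserves the length by the selection rule. Equation \eqref{recursion} then gives
\begin{equation}\label{rule2}
 A_{12}=h_{12}+\frac{[h_1,h_2]}{s_1}.
\end{equation}
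Thus $h_{12}$ is the two-vertex graph with its pole removed.

At third order we may take equal tensors $g_i$ and $\ep=0$, so that $s_1+s_2+s_3=0$. Then
\begin{equation}
 A_{123}=h_{123}+\sum_i\frac{[h_i,h_{jk}]}{s_i}-h_1^3\sum_{i\neq k}\frac1{s_is_k},
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. The last sum vanishes, and $h_{jk}$ is even in $s_j-s_k$. Hence
\begin{equation}\label{rule3}
 h_{123}(0)=\text{the term of degree zero in the expansion of }A_{123}\text{ at small }s .
\end{equation}
Individual graphs contribute ratios $s_j/s_i$ to this term. Since $\sum_{j\neq i}s_j=-s_i$, the sum over labellings of the vertices amounts to the replacement
\begin{equation}\label{half}
 s_j/s_i\to-\tfrac12\qquad(i\ne j).
\end{equation}
Finally, a term with $k$ labelled vertices enters $\D$ with weight $1/k!$.

\section{Three-loop order}

We first evaluate the graphs with at least four external legs. Those with two legs are treated in Section \ref{s:one}.

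\subsection{One-vertex level}

The single vertex gives the known one-loop operator \cite{KWP},
\begin{equation}
 H_1=\av{V}.
\end{equation}
The average is taken in $d$ dimensions.

\subsection{Two-vertex level}

Two vertices are joined by one or two lines. The rule \eqref{rule2} at $s_1=s_2$ gives
\begin{equation}\label{H2}
 H_2=-\frac12\av{V_a\,G^0V_a}-\frac14\av{V_{ab}\,B^0V_{ab}} .
\end{equation}
If the left and right factors have frequencies $\omega_1$ and $\omega_2$, then \eqref{shell} fixes the argument of the scaling factor to be $(\omega_2-\omega_1)/2$. This equals $\omega_2$ except in the terms that change the length, which occur only in the $G$ term.

Those terms never lie near a pole of $G$. At a pole, each vertex would preserve the level by itself, and so by the selection rule it would preserve the length.

The part of $h_{12}$ linear in $s_2-s_1$ gives $-\frac12\langle V_aG^+\dot V_a\rangle-\frac14\langle V_{ab}B^+\dot V_{ab}\rangle$, where we used that $F^+$ is odd in $\omega$. Let $V^\beta$ be $V$ with $g$ replaced by $\beta$. Then this part is
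\begin{equation}\label{Hbeta}
 H_\beta=\frac12\av{V_a\,G^+V^\beta_a}+\frac14\av{V_{ab}\,B^+V^\beta_{ab}} .
\end{equation}

\subsection{Three-vertex level}

A connected graph on three vertices is a chain or a triangle. With at least four legs, the possible multiplicities of the lines are $(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$ for chains and $(1,1,1)$, $(2,1,1)$ for triangles. All scaling factors in this subsection are taken at $\ep=0$.

\subsubsection*{Chains}

A chain with multiplicities $c_1,c_2$ has weight $1/(2\,c_1!\,c_2!)$, summed over ordered pairs. It is a product of two subtracted scaling factors, whose frequencies are shifted by the $s_i$ of the two end vertices. By \eqref{half}, its term of degree zero is
\begin{equation}
 [FP;Q;\tilde F\tilde P]=\av{Q\left(F^0P\cdot\tilde F^0\tilde P-\tfrac12F^-P\cdot\tilde F^+\tilde P-\tfrac12F^+P\cdot\tilde F^-\tilde P\right)} .
\end{equation}

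The chain $(3,1)$ is a self-energy on an external leg, with $\omega=\pm k$ and $k=\ell+1$. Let vertex $1$ carry that leg and let vertex $3$ be the opposite end. For $\omega=k$, equation \eqref{sunset} gives the product
\begin{equation}
 \left[-\frac k8-\frac{k s_1}8\Big(S(k)-\frac94\Big)+\dots\right]\left[\frac1{ks_3}+\frac1{2k^2}+\dots\right].
\end{equation}
Its term of degree zero is $(S(\ell)-\frac94)/16$, and the same value results for $\omega=-k$. Including the weight $\frac16$ and the tensor $4t$, each leg is multiplied by
\begin{equation}\label{X}
 X_{ab}(\ell)=\frac{t_{ab}}{24}\Big(S(\ell)-\frac94\Big).
\end{equation}
The chains therefore add up to
\begin{multline}\label{Hchain}
 H_{\rm ch}=\frac12[GV_a;V_{ab};GV_b]+\frac12[BV_{ab};V_{abc};GV_c]\\
 +\frac18[BV_{ab};V_{abcd};BV_{cd}]+\av{V_aX_{ab}\Phi_b}.
\end{multline}

\subsubsection*{The simple triangle}

This graph has no ultraviolet divergence. Let the external fields at vertex $i$ have frequency $\omega_i$ and angular momentum $\ell_i$. Expand the line opposite to vertex $i$ in modes $k_i=2J_i+1$ by \eqref{char}, and put $e_i=k_1+k_2+k_3-k_i$.

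The angular integrals are given by \eqref{sixj}. The time ordering in which $i$ is the latest vertex and $j$ the earliest gives
\begin{equation}
 \frac{1}{(e_i-\omega_i-s_i)(e_j+\omega_j+s_j)} .
\end{equation}
By \eqref{half}, its term of degree zero is $r(e_i-\omega_i,e_j+\omega_j)$, where for $a,b\neq0$
\begin{equation}
 r(a,b)=\frac1{ab},\qquad r(0,a)=r(a,0)=-\frac1{2a^2},\qquad r(0,0)=0 .
\end{equation}
Summing over the components $(\omega_i,\ell_i)$ of the three vertices, we obtain
\begin{gather}
 H_\triangle=\frac16\sum\T(\omega_i,\ell_i)\av{V_{ab}^{\omega_1\ell_1}V_{bc}^{\omega_2\ell_2}V_{ca}^{\omega_3\ell_3}},\label{Htri}\\
 \T=\sum_{k_1,k_2,k_3\geq1}
 \begin{Bmatrix}\ell_1/2&\ell_2/2&\ell_3/2\\ J_1&J_2&J_3\end{Bmatrix}^2
 \sum_{i\neq j}r(e_i-\omega_i,e_j+\omega_j).\label{T}
\end{gather}
The differences $k_i-k_j$ are bounded by the triangle inequalities, so only one sum is infinite. At fixed differences and large $k$, its summand is a rational function of order $k^{-3}$.

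Three harmonics have only one invariant trilinear form in any dimension. Hence \eqref{Htri} applies to evanescent operators too. The same remark holds for the next graph.

\subsubsection*{The triangle with a double line}

This graph has weight $\frac14$ and contains the only nested vertex divergence. Let $x$ and $z$ be the ends of the double line, and $y$ the third vertex.

The vertices $x$ and $z$ have one external leg each. By the selection rule neither produces a pole in $s$, so the only pole is at $s_y=0$. Its residue is even in $s_x-s_z$. The term of degree zero is therefore a constant, and we may compute it at $s_z=0$, $s_y=-s_x=s$.

We integrate over $z$ first. Put $x=(0,n)$ and $y=(\tau,n')$. The coefficient of a letter in $\Phi(z)$ is $|\vec z\,|\,p(\vec z\,)$, where $p$ is a harmonic polynomial. It suffices to take $p=(\zeta\cdot\vec z\,)^\ell$ with $\zeta^2=0$.

By \eqref{eta}, the subtracted double line is the finite part of $\sigma^{\eta-2}$ at $\eta=0$. In flat coordinates,
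\begin{equation}
 \int_z\frac{|\vec z\,|\,p(\vec z\,)}{\sigma(x,z)^{2-\eta}\,\sigma(z,y)}
 =\frac{\e^\tau}{2\pi^2}\int\frac{\dd^4z\;|\vec z\,|^{-\eta}\,p(\vec z\,)}{|\vec z-\vec x|^{4-2\eta}\,|\vec z-\vec y|^2}.
\end{equation}
The factor $|\vec z\,|^{-\eta}$ equals one at the singular point $\vec z=\vec x$. The radial integral converges at zero and infinity once the angles are integrated. Dropping this factor therefore changes the result by $O(\eta)$. Equation \eqref{feyn} now gives
\begin{equation}
 \frac{(\e^\tau\sigma)^\eta}{2(1-\eta)\,\sigma}\int_0^1\dd\alpha\,\alpha^{\eta-1}\,p\big(\vec x+\alpha(\vec y-\vec x)\big),
 \qquad\sigma=\sigma(x,y).
\end{equation}
The finite part is $\Lambda/(2\sigma)$, with
\begin{equation}\label{Lambda}
 \Lambda=\big(1-S(\ell)+\ln\sigma\pm\tau\big)(\zeta\cdot n)^\ell
 +\sum_{m=1}^{\ell}\frac{\e^{\pm m\tau}}{m}\,(\zeta\cdot n')^m(\zeta\cdot n)^{\ell-m}.
\end{equation}
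The upper sign is for letters. The lower sign is for checks and follows by time reflection. We denote by $\Lambda_a(x,y)$ the field $\Phi_a(x)$ with each harmonic replaced according to \eqref{Lambda}.

The remaining integral over $y$ diverges at $y=x$. We regulate it by a factor $\sigma^\eta$ and drop the poles in $\eta$. By \eqref{eta}, this replaces the kernels by scaling factors,
\begin{equation}\label{kernels}
 \sigma^{-2}\to B,\qquad \tau\,\sigma^{-2}\to\pd_\omega B,\qquad \sigma^{-2}\ln\sigma\to B^2+\tfrac14 .
\end{equation}
They act on all the $y$-dependent factors. They are evaluated at $\omega+s$, and the coefficient of $s^0$ is kept.

This prescription extends the integrand, with its subdivergence subtracted, to the point $x=y=z$. The overall divergence is logarithmic. The MS graph can therefore differ from our extension only by a contact vertex, with a numerical coefficient that is independent of the theory and of the letters. Thus
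\begin{equation}\label{HY}
 H_Y=\frac18\av{V_{abc}V_{abde}\int_y\frac{\Lambda_e(x,y)\,V_{cd}(y)}{\sigma^2}}
 +\frac{\kappa}{8}\av{V_{abc}V_{abd}V_{cd}} .
\end{equation}
We show in Section \ref{s:contact} that $\kappa=\frac12$.

\subsection{One-letter terms}\label{s:one}

At order $g^2$ there is the triple line, $-\frac13t_{ab}\av{\Phi_aK_{3\delta}\Phi_b}$, with the counterterm
\begin{equation}
 -\frac1{24\ep}\,(g_{aijk}\Phi_a)\,G^{-1}(g_{bijk}\Phi_b).
\end{equation}
This counterterm vanishes on the external legs at $s=0$. Up to a rescaling of the field, it equals the bare mass term $-\dot g_{aijk}\dot g_{bijk}\Phi_a\Phi_b/(48\delta\ep)$.

The flat theory has no bare mass, and $\dot g=\ep g+O(g^2)$. The renormalized mass term is therefore $\ep\,t_{ab}\Phi_a\Phi_b/48$ to the order needed. Adding the two contributions and using \eqref{onshell}, we find that the coefficient of $\phi_a^{\ell m}\check\phi_b^{\ell m}$ at order $g^2$ is
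\begin{equation}
 \frac{t_{ab}}{12}\left[1-\ep\Big(S(\ell)-\frac94\Big)+O(\ep^2)\right].
\end{equation}

At order $g^3$ the only possible tensors are $w_{ab}$ and $g_{abcd}t_{cd}$. Their coefficients depend on $\ell$ but not on the theory, so we can read them off from the $O(N)$ fixed point. There $w=\ep t/3$ at leading order, and the two tensors are proportional to $(N+2)(N+8)g^3$ and $(N+2)^2g^3$.

A single letter is the only state with its level and spin, so its dimension is $\Delta_\phi+\ell$. Imposing this for all $N$ fixes both coefficients. The one-letter term is
\begin{equation}
 \gamma+\frac{3w-\ep t}{12}\Big(S(\ell)-\frac94\Big)=\gamma+\beta\cdot\pd_gX(\ell).
\end{equation}

\subsection{The contact term}\label{s:contact}

Consider the operators $m_{ab}\phi_a\phi_b$ without derivatives. Define maps on $m$, each symmetrized in $a,b$, by
\begin{gather}
 \mathsf g m=g_{abcd}m_{cd},\qquad \mathsf t m=t_{ac}m_{cb},\qquad \mathsf b m=g_{acij}g_{bdij}m_{cd},\nonumber\\
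 \mathsf b'm=g_{acij}g_{ijkl}g_{bdkl}m_{cd},\qquad \mathsf y m=g_{acij}g_{bjkl}g_{dikl}m_{cd}.
\end{gather}
At $\ell=0$, equation \eqref{GB} gives $B^0=(1+\ep)/2$ for $\omega=0$. For $\omega=\pm2\delta$ it gives $(B^-,B^0,B^+)=(\mp1,-\ep/4,\pm\frac14)$, to the order needed.

The scaling factor in \eqref{HY} is $(B+\frac12)^2\pm\pd_\omega B$. Its constant term is $1$ at $\omega=0$ and $-\frac12$ at $\omega=\mp2$. We obtain
\begin{align}
 H_1+H_2&=\mathsf g-\mathsf b+\ep\left(\tfrac14\mathsf g^2-\mathsf b\right),&
 H_\beta&=\tfrac14[\mathsf b,\mathsf g],\nonumber\\
 H_{\rm ch}&=\tfrac12\mathsf b'-\tfrac14\mathsf g^3-\tfrac3{16}\{\mathsf g,\mathsf t\},&
 H_Y&=(\kappa-\tfrac12)\{\mathsf g,\mathsf b\}+4(1+\kappa)\mathsf y .\label{twoletter}
\end{align}
At the $N=1$ fixed point we have $\ep=3g+\dots$, and the sum is $g-g^2+(\frac58+6\kappa)g^3$. The known value \cite{Kleinert} is
\begin{equation}\label{phi2}
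 \Delta_{\phi^2}-2\Delta_\phi=g-g^2+\tfrac{29}8g^3+\dots
\end{equation}
Hence $\kappa=\frac12$.

Collecting all terms, \textbf{the dilatation operator on arbitrary local operators is}
\begin{equation}\label{main}
\boxed{\begin{aligned}
 \D={}&D_0+\sum_{\ell,m}\phi_a^{\ell m}\big(\gamma+\beta\cdot\pd_gX(\ell)\big)_{ab}\check\phi_b^{\ell m}+\av V\\
 &-\tfrac12\av{V_aG^0V_a}-\tfrac14\av{V_{ab}B^0V_{ab}}\\
 &+H_{\rm ch}+H_\triangle+H_Y+H_\beta+O(4).
\end{aligned}}
\end{equation}
The last line is given by \eqref{Hchain}, \eqref{Htri}, \eqref{HY} with $\kappa=\frac12$, and \eqref{Hbeta}. The matrix $X$ is \eqref{X}.

In four dimensions one sets $\ep=0$. At a fixed point the terms containing $\beta$ vanish. In any sector without evanescent operators the Fock metric is positive, and the eigenvalues of \eqref{main} then give the scaling dimensions up to $O(\ep^4)$.

\section{Applications}

The first two subsections test \eqref{main} against results that were not used in its derivation.

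\subsection{Operators without derivatives}

For a general coupling, the MS anomalous dimension of $m_{ab}\phi_a\phi_b$ is \cite{Steudtner}
\begin{equation}
 \gamma_{\rm MS}=2\gamma+\mathsf g-\mathsf b+\tfrac12\mathsf{gb}-\tfrac38\mathsf{gt}-\tfrac12\mathsf b'+4\mathsf y .
\end{equation}
Adding the one-letter terms to \eqref{twoletter} gives exactly
\begin{equation}
 \D-D_0=\gamma_{\rm MS}+[\mathsf g,\mathsf z]-\beta\cdot\pd_g\mathsf z,\qquad
 \mathsf z=\tfrac18\mathsf g^2-\tfrac12\mathsf b+\tfrac3{16}\mathsf t .
\end{equation}
This is the change of basis $1+\mathsf z$. All tensor structures agree, including those that matter only away from fixed points.

Next take $N=1$ at the fixed point, where $\ep=3g-\frac{17}3g^2+(\frac{145}8+12\zeta_3)g^3+\dots$ \cite{Kleinert}. For $\ell_i=0$, equation \eqref{T} gives $\T=\frac32\zeta_3$ at frequencies $(0,0,0)$ and $\T=\frac12$ at $(2,-2,0)$. Write $(n)_k=n(n-1)\cdots(n-k+1)$. The diagonal element of $\D-D_0$ on $\phi^n$ is
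\begin{multline}\label{phin}
 n\gamma+(n)_2\left(\tfrac12g-\tfrac12g^2+\tfrac{29}{16}g^3\right)\\
 +(n)_3\left(-\tfrac{17}{36\delta}g^2+\tfrac{15}{16}g^3+(1+2\zeta_3)g^3\right)+\tfrac{125}{144}(n)_4\,g^3 .
\end{multline}
The three terms multiplying $(n)_3$ come from $H_2$, the chain $(2,1)$ and $H_\triangle$.

For $n=3$, \eqref{phin} equals $\ep+\gamma$ through third order. This is the equation of motion, $\Delta_{\phi^3}=\Delta_\phi+2$.

For $n=4$, the operator $H_2$ also mixes $\phi^4$ with $\Box\phi^2$. The squared matrix element is $\frac43g^4$ and the gap is $2g$, so the eigenvalue is shifted by $\frac23g^3$. The total is $6g-17g^2+(\frac{145}2+48\zeta_3)g^3$, which is the relation $\Delta_{\phi^4}=d+\beta'(g)$.

\subsection{Operators with one derivative}

For $\pd_\mu\phi^2$ at $N=1$ we find
\begin{equation}
 H_1=g\Big(1-\frac\ep4-\frac{\ep^2}{16}\Big),\quad H_2=-g^2\Big(\frac14+\frac{5\ep}{16}\Big),\quad
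 H_{\rm ch}=-\frac7{24}g^3,\quad H_Y=4g^3 .
\end{equation}
At the fixed point these add up to \eqref{phi2}, as they must for a descendant.

For the current of the $O(N)$ model put $q=(N+2)/3$, so that $\ep=(q+2)g+\dots$. Then $H_1=0$ and
\begin{equation}
 H_2=-\frac{qg^2}6\Big(1+\frac\ep4\Big),\qquad H_{\rm ch}=\frac{q(3q+2)}{36}g^3,\qquad H_Y=\frac q9g^3 .
\end{equation}
Their sum cancels $2\gamma=qg^2/6-q(q+2)g^3/24$. The current therefore has dimension $d-1$.

\subsection{A family of mixed-symmetry operators}

Take $N=1$ at the fixed point, and let $L\geq2$ be even. We describe a state by its wave function $\langle0|\Phi(x_1)\Phi(x_2)\cdots|\,\cdot\,\rangle$. After an inversion and removal of the Weyl factors, this is a harmonic polynomial on which special conformal transformations act as translations.

Put $u=(x^1+ix^2,x^3+ix^4)$. Consider the highest weight vectors at level $2L+3$ whose Young diagram has two rows of length $L$. They all have three letters, and they are the $SU(2)$ invariant polynomials of degree $2L$ in $u_1,u_2,u_3$. Even for distinguishable letters, only one of them is primary:
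\begin{equation}
 \Psi_L=(u_1\wedge u_2+u_2\wedge u_3+u_3\wedge u_1)^L .
\end{equation}
Let $\Delta_L$ be the dimension of the twist-two operator $J_L$ of spin $L$, known from \cite{DGM}. We now show that
\begin{equation}\label{family}
 \Delta(\Psi_L)=3\Delta_L-3\Delta_\phi-L+\frac{2\ep^3}{9L(L+1)(2L+1)}\sum_{j=1}^L\frac1{j^2}+O(\ep^4).
\end{equation}
For example, $\Delta_2=d$ gives
\begin{equation}
 \Delta(\Psi_2)=7-\frac32\ep-\frac1{36}\ep^2-\frac{73}{3888}\ep^3+O(\ep^4).
\end{equation}

Suppose that an eigenvector of $\D$ tends to a unit vector $f$ with $H_1f=0$. Eliminating the range of $H_1$ by second-order perturbation theory shows that $f$ is an eigenvector of $H_2$ projected on $\ker H_1$. It also gives the eigenvalue
\begin{equation}\label{pert}
 \langle f|\D|f\rangle-\langle H_2f|H_1^{-1}|H_2f\rangle+O(\ep^4),
\end{equation}
where the inverse is taken on the range of $H_1$ and is zero on its kernel.

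Total derivatives form an invariant subspace, which tends to its free counterpart. By Hermiticity, \eqref{pert} therefore applies to $\Psi_L$. It also applies to $J_L$ and to its descendants that are holomorphic in $u$.

\emph{Two-letter terms.} At leading order $H_1=g\sum_{i<j}\Pi_{ij}$, where $\Pi_{ij}$ projects a pair on the conformal family of $\phi^2$ \cite{KWP}. Its kernel consists of the wave functions that vanish at $x_i=x_j$.

The projector of a pair on any conformal family maps the unique primary $\Psi_L$ to a multiple of itself. So each pair lies in a single family. The top power of $u_3$ in $\Psi_L$ is $(u_3\wedge(u_1-u_2))^L$, which identifies this family as that of $J_L$.

Normalize $\Psi_L$, and put $v_{ij}=\Pi_{ij}H_2^{(ij)}\Psi_L$, where $H_2^{(ij)}$ is the two-letter part of $H_2$. Applying \eqref{pert} to the pairs shows that the two-letter terms contribute
\begin{equation}\label{pairs}
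 3(\Delta_L-2\Delta_\phi-L)+3\|v_{12}\|^2/g
\end{equation}
to $\langle\Psi_L|\D|\Psi_L\rangle$.

\emph{The second term of \eqref{pert}.} The three-letter part of $H_2$ always has two checks at one vertex, so it annihilates $\Psi_L$. The component of $H_2\Psi_L$ in the range of $H_1$ is thus $\sum_{i<j} v_{ij}$.

The range of $\Pi_{12}$ in our sector is one-dimensional, because the restriction to $u_1=u_2$ must be a multiple of $(u_1\wedge u_3)^L$. The symmetric state $\sum_{i<j}(u_i\wedge u_j)^L$ has a nonzero restriction. A multiple $\Xi$ of it therefore satisfies $\Pi_{ij}\Xi=v_{ij}$ for all three pairs. Then $\sum v_{ij}=H_1\Xi/g$, and the second term of \eqref{pert} equals $-3\|v_{12}\|^2/g$. It cancels the last term of \eqref{pairs}.

\emph{Three-letter terms.} A vertex with two checks or two letters gives a zero expectation value in $\Psi_L$. This leaves only the part of $H_\triangle$ with one letter and one check at each vertex. It contributes $\frac16\cdot2^3\cdot3!\,g^3t_L=8g^3t_L$, where $t_L$ is the eigenvalue computed in \eqref{tL}. Adding $3\Delta_\phi+2L$ and setting $g=\ep/3$ in this term proves \eqref{family}.

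\section{Discussion}

Equation \eqref{main} extends the construction of \cite{Soch}, for scalar theories, from one loop to three, with no restriction on the operators. The terms of order $g^k$ that preserve the length have $k$ loops. Those that remove $2j$ letters have $k+j$ loops, so the formula includes shortening graphs with up to five loops. For matrix-valued fields it is the Hamiltonian of a matrix model with all non-planar terms.

The derivation uses the renormalizability statements of Section 2 and two known three-loop quantities: the anomalous dimension of the field and the coefficient $\frac{29}8$ in \eqref{phi2}. Away from a fixed point the result is in the radial scheme of Section 3, and we have not computed its conversion to MS for general operators. We have not treated fermions or gauge fields, so for those theories we do not improve on the known results.

The recursion \eqref{recursion} holds at every order. Going to four loops requires the graphs on four vertices, together with one more order in $\ep$ and $s$ for the graphs above.

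\appendix
\section{Useful formulae}

Expanding \eqref{K} gives, at $\ep=0$ and with $k=\ell+1$,
\begin{gather}
 B=\tfrac12\left[1-S\big(\tfrac{\ell+\omega}2\big)-S\big(\tfrac{\ell-\omega}2\big)\right],\qquad
 K_{2-\eta}=\frac1{2\eta}+B+\eta\left(B^2+\tfrac14\right)+O(\eta^2),\label{eta}\\
 K_{3\delta}+\frac{G^{-1}}{8\ep}\to-\frac k8+\frac{k^2-\omega^2}{16}\left[S\big(\tfrac{k+\omega}2\big)+S\big(\tfrac{k-\omega}2\big)-\tfrac94\right].\label{sunset}
\end{gather}
On an external leg we need one more order in $\ep$:
\begin{equation}\label{onshell}
 K_{3\delta}(\delta+\ell,\ell)=-\frac k8\left[1+\ep\left(\tfrac{11}4-S(k)\right)+O(\ep^2)\right].
\end{equation}

\subsubsection*{Angular integrals}
In four dimensions,
\begin{equation}\label{char}
 \sigma^{-1}=\sum_{k\geq1}\e^{-k|\tau|}\chi_k(n,n'),\qquad \chi_k=\frac{\sin k\vartheta}{\sin\vartheta},\quad \cos\vartheta=n\cdot n' .
\end{equation}
On $S^3=SU(2)$, the $\chi_k$ are characters, and harmonics $f_i$ of degree $\ell_i$ are Wigner functions of spin $\ell_i/2$. Each integration gives one $3j$ symbol for the left indices and one for the right indices. On each side the three symbols contract to a $6j$ symbol times one $3j$ symbol. Hence
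\begin{equation}\label{sixj}
 \int\prod_{i=1}^3\dd n_i\,f_i(n_i)\,\chi_{k_i}(n_{i+1},n_{i+2})=
 \begin{Bmatrix}\ell_1/2&\ell_2/2&\ell_3/2\\ J_1&J_2&J_3\end{Bmatrix}^2\int\dd n\,f_1f_2f_3 ,
\end{equation}
with indices taken modulo three.

\subsubsection*{Harmonic numerators}
The spherical mean of a harmonic polynomial $p$ is its value at the centre. With $a=\sum a_i$ and Feynman parameters obeying $\sum\alpha_i=1$, analytic regularization therefore gives
\begin{equation}\label{feyn}
 \int\frac{\dd^Dz\;p(\vec z\,)}{\prod_i|\vec z-\vec x_i|^{2a_i}}
 =\frac{\pi^{D/2}\Gamma(a-\frac D2)}{\prod_i\Gamma(a_i)}\int\dd\alpha\,
 \frac{\prod_i\alpha_i^{a_i-1}\;p\big(\sum_i\alpha_i\vec x_i\big)}{\big(\sum_{i<j}\alpha_i\alpha_j\vec x_{ij}^{\,2}\big)^{a-D/2}} .
\end{equation}

\section{The triangle on $\Psi_L$}

Consider the kernel $(\sigma_{12}\sigma_{23}\sigma_{31})^{-1}$ in $d=4$, with one incoming and one outgoing leg at each vertex. Its matrix element is the coefficient of the overall logarithm of a conformally invariant integral. There are no subdivergences. Since $|\omega_i|\leq\ell_i$ at each vertex, there are no boundary terms when the vertices separate in time. The kernel thus commutes with the free conformal generators, and $\Psi_L$ is an eigenvector.

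To find the eigenvalue $t_L$, we pair with the state $(u_1\wedge u_2)^L$. Its overlap with $\Psi_L$ is $(L+1)^2\int\dd n_1\dd n_2\,|u_1\wedge u_2|^{2L}$.

As a function of the third point, $\Psi_L$ is harmonic. At $\vec x_3=\alpha_1\vec x_1+\alpha_2\vec x_2$ it equals $\alpha_0^L(u_1\wedge u_2)^L$, where $\alpha_0=1-\alpha_1-\alpha_2$. By \eqref{feyn}, with $\vec x_0=0$, the integral over that point gives $(u_1\wedge u_2)^L$ times
\begin{equation}
 \Omega=\frac{|\vec x_1||\vec x_2|}2\int\frac{\dd\alpha\;\alpha_0^L}{\sum_{i<j}\alpha_i\alpha_j\vec x_{ij}^{\,2}} .
\end{equation}

Now put $\nu=L+1$ and $D=2\nu+2$. At a fixed angle $\vartheta$ between $n_1$ and $n_2$, the average of $|u_1\wedge u_2|^{2L}$ is proportional to $\sin^{2L}\vartheta$. This turns the measure on $S^3$ into the measure on $S^{D-1}$. Moreover, \eqref{feyn} shows that $\nu\Omega$ equals $\int_{x_3}(\sigma_{13}\sigma_{23})^{-1}$ on the $D$-dimensional cylinder.

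Hence $\nu^3t_L$ is the triangle on that cylinder with constant external legs. Fix $\vec x_3$ and invert about it. With a unit vector $\vec e$, the result is
\begin{equation}
 \nu^3t_L=\frac{\Gamma(\nu+1)^2}{4}\,C,\qquad
 C=\frac1{\pi^D}\int\frac{\dd^Dx_1\,\dd^Dx_2}{\vec x_{12}^{\,2}\prod_{i=1}^2\big[\vec x_i^{\,2}(\vec x_i-\vec e\,)^2\big]^{\nu}} .
\end{equation}
The Fourier transform of $C$ is the two-loop propagator integral with index $\nu$ on the central line and index one on the other four. In $D=2\nu+2$ its coefficient function is \cite{VPH,KT}
\begin{equation}
 I(\nu)=\frac{3\,\Gamma(\nu)\Gamma(1-\nu)}{\Gamma(2\nu)}\left[\psi'(\nu)-\psi'(1)\right].
\end{equation}
Transforming each line gives $I=C\,\Gamma(\nu)^3\Gamma(2-\nu)/\Gamma(2\nu-1)$. We conclude that
\begin{equation}\label{tL}
 t_L=\frac{3}{4L(L+1)(2L+1)}\sum_{j=1}^L\frac1{j^2}.
\end{equation}

The value $t_1=\frac18$ also follows directly from \eqref{T}. Label $\T$ by $\ell_1\ell_2\ell_3$. At zero frequencies, $\T_{000}=\frac32\zeta_3$ and $\T_{220}=\frac12\zeta_3-\frac16$. At frequencies $(1,0,-1)$, $\T_{101}=\frac34\zeta_3$ and $\T_{121}=\frac14\zeta_3+\frac16$. Then
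\begin{equation}
 t_1=\tfrac14(\T_{000}-\T_{220})+\tfrac12(\T_{121}-\T_{101})=\tfrac18 .
\end{equation}

\end{document}
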